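\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\simul}{\preceq}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\start}{\mathit{start}}
\newcommand{\sink}{\mathit{sink}}
\newcommand{\Mult}{\mathit{Mult}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Problem}[3]{\begin{quote}\textsc{Name:} #1\\
\textsc{Instance:} #2\\ \textsc{Question:} #3\end{quote}}

\title{Energy games on one-counter nets,\\ and the limits of the belt theorem}
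\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdulla, Atig, Hofman, Mayr, Kumar, Totzke (CSL-LICS 2014) left open whether
the unknown initial credit problem is decidable for multidimensional energy
games on one-counter graphs. We show that it is undecidable, and in fact
$\Sigma^0_2$-complete, already in dimension three. The counter need not be
tested for zero, and it changes its direction only once. It follows that one
cannot decide whether a deterministic one-counter net is simulated by a
three-dimensional vector addition system with states from some initial
marking. We also show that three-dimensional mean-payoff games on one-counter
nets are undecidable.

The proofs rest on a simulation of Minsky machines that tolerates errors
linear in the counter value. Hence they also show that the belt theorem, which
describes simulation preorder on one-counter nets, does not extend to this
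setting even approximately: for a fixed pair of systems, the asymptotic cone of
the preorder is not semialgebraic, and its integer points form an undecidable
set. The case of dimension two remains open.
\end{abstract}

\section{Introduction}

Simulation preorder is undecidable on most classes of infinite-state systems,
including Petri nets~\cite{Jan95}. One-counter nets (OCNs) are a notable
exception. Decidability for them is due to Abdulla and
\v{C}er\={a}ns~\cite{AC98}, and it is explained by the \emph{belt
theorem}~\cite{JMS99}: for any two control states, the pairs of counter values
that are in the preorder are separated from those that are not by a strip of
bounded width and rational slope. Hofman, Lasota, Mayr, and Totzke~\cite{HLMT16}
bounded the slopes and widths polynomially, and obtained a PSPACE algorithm.
Jan\v{c}ar, Osi\v{c}ka, and Sawa~\cite{JOS23} gave a geometric proof of these
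bounds, and showed that the problem is EXPSPACE-complete for binary updates.

Simulation games are closely related to \emph{energy games}, where Eve has to
keep a vector of resources nonnegative against Adam. Her initial resources, the
\emph{credit}, can be given, or one can ask whether some credit suffices. On
finite graphs the latter question is the easier one. It is
coNP-complete~\cite{CDHR10}, while the problem with a given credit is
2EXPTIME-complete~\cite{CS14,JLS15}. Abdulla et al.~\cite{AAHMKT14} studied
energy games on infinite graphs. In dimension one they showed both questions
decidable on one-counter graphs, building on the belt theorem, and both
undecidable on pushdown graphs. For one-counter graphs they also showed that
the problem with a given credit is undecidable from dimension two onwards. The
problem with an unknown credit in several dimensions was left open.

The known undecidability proof does not settle this problem, since it depends
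on exact values. A single spare unit of energy lets Eve lie about a zero test.
A belt-like theorem is also insensitive to a few spare units, as it locates the
frontier between the winning regions only approximately. One could thus hope
that such a theorem holds in all dimensions, and that it decides the unknown
credit problem, with undecidability confined to a thin layer around the
frontier.

\paragraph{Our contribution.}
We show that this hope fails from dimension three onwards.
\begin{itemize}
\item The unknown credit problem for three-dimensional energy games on
one-counter nets is $\Sigma^0_2$-complete (Theorem~\ref{th:energy}). So here,
unlike on finite graphs, it is strictly harder than the problem with a given
credit, which is in $\Pi^0_1$.
\item Three-dimensional mean-payoff games on one-counter nets are undecidable
(Theorem~\ref{th:mp}). In dimension one, undecidability was known for pushdown
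graphs~\cite{CV12}, which have a stack instead of a counter.
\item It is $\Sigma^0_2$-complete to decide if a deterministic OCN is simulated
by a three-dimensional vector addition system with states from some initial
marking (Theorem~\ref{th:sim}).
\item For one fixed pair of such systems, no semialgebraic set approximates the
simulation preorder with a sublinear error (Theorem~\ref{th:nobelt}).
\end{itemize}
Our results say nothing about dimension two; see Section~\ref{sec:remarks}.

We now sketch the idea. Adam first raises the counter $x$ to a value of his
choice, and Eve receives the same total amount of energy. From then on the
difference $y_1+y_2+y_3-x$ between her energies and the counter stays constant.
This difference is her credit, and it is negligible if Adam has chosen $x$
large enough. By running the counter down, Adam can check that two of the
energies together cover $x$, and thus that the remaining one is nearly zero.
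This lets him enforce approximate multiplications of $y_1$ and of $y_2$, with
$y_3$ serving as a temporary store. The counters $a_1,a_2$ of a Minsky machine
are kept in the \emph{ratio} $y_2/y_1\approx 2^{a_1}3^{a_2}$. Eve announces the
outcome of each zero test. If Adam disputes it, she has to bring the ratio to
$1$ by multiplying $y_1$ by prescribed primes. The errors grow exponentially
with the number of simulated steps, but this number does not depend on the
value that Adam chose at the beginning.

Several ingredients come from earlier work. The encoding by powers of $2$ and
$3$ goes back to Minsky~\cite{Min67}. Letting one player announce a zero test
and the other one dispute it is standard; see, e.g., \cite{BJK10,AAHMKT14}.
Settling a dispute by repeated multiplication is known from weighted timed
games~\cite{BBM06}. Letting the opponent choose a scale that dwarfs all earlier
gains was used by Velner~\cite{Vel15}, for finite graphs with Boolean
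combinations of mean-payoff conditions. What we add is a way to realize such a
simulation with a plain conjunction of three lower bounds and one untested
counter.

\paragraph{Organization of the paper.}
Definitions are collected in Section~\ref{sec:defs}. Section~\ref{sec:minsky}
presents the simulation of Minsky machines, and Section~\ref{sec:undec} applies
it to energy and mean-payoff games. Section~\ref{sec:sim} transfers the result
to simulation preorder, whose shape is the topic of Section~\ref{sec:shape}.
Section~\ref{sec:remarks} contains further remarks.

\section{Basic Definitions}\label{sec:defs}

We write $\Nat$ for the nonnegative integers and $e_i$ for the $i$-th unit
vector. Vectors are compared componentwise, and $\|\cdot\|$ is the maximum norm.

\paragraph{Games on one-counter nets.}
An \emph{arena of dimension $d$} is a tuple $\calG=(Q,Q_\exists,\delta)$. Here
$Q$ is a finite set of \emph{states}, the states in $Q_\exists\subseteq Q$ are
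Eve's and the others are Adam's, and
$\delta\subseteq Q\times\Zset\times\Zset^d\times Q$ is a finite set of
\emph{rules}. We write a rule as $p\gt{z\,|\,v}q$, and we require that each
state has an outgoing rule with $z\ge 0$.

A \emph{configuration} $p(x;y)$ consists of a state $p$, a \emph{counter value}
$x\in\Nat$, and an \emph{energy vector} $y\in\Zset^d$. In a \emph{move}, the
owner of $p$ chooses a rule $p\gt{z\,|\,v}q$ such that $x+z\ge0$, which leads to
$q(x{+}z;\,y{+}v)$. A \emph{play} is an infinite sequence of moves. Strategies
may depend on the whole history. Note that there are no zero tests, so our lower
bounds also apply to games on general one-counter automata.

Let $y(t)$ be the energy vector after $t$ moves of a play. In the \emph{energy
game}, Eve wins the play if $y(t)\ge0$ for all $t$. In the \emph{mean-payoff
game}, she wins it if $\liminf_{t\to\infty}y_i(t)/t\ge0$ for all $i$. By
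$\Win_p\subseteq\Nat^{1+d}$ we denote the set of all $(x;y)$ such that Eve has a
winning strategy in the energy game from $p(x;y)$. We study the following two
problems.

\Problem{$d$-UC (unknown credit)}{an arena of dimension $d$ and a state $p$.}
{is there $c\in\Nat^d$ such that $(0;c)\in\Win_p$?}

\Problem{$d$-MP (mean payoff)}{an arena of dimension $d$ and a state $p$.}
{does Eve have a winning strategy in the mean-payoff game from $p(0;0)$?}

\paragraph{Vector addition systems, and simulation.}
A \emph{$d$-VASS} (vector addition system with states) has finitely many states
and rules $p\gt{a,v}q$, where $a$ is an action and $v\in\Zset^d$. Such a rule
yields the transitions $p(y)\gt{a}q(y{+}v)$ for all $y$ with
$y,\,y{+}v\in\Nat^d$. An \emph{OCN} is a $1$-VASS. It is \emph{deterministic} if
each state has at most one outgoing rule for each action.

A relation $R$ between configurations is a \emph{simulation} if, whenever
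$(s,s')\in R$ and $s\gt{a}t$, there is a transition $s'\gt{a}t'$ with
$(t,t')\in R$. The largest simulation is the \emph{simulation preorder}
$\simul$.

\paragraph{Minsky machines with ticks.}
A \emph{machine} $\calM$ has two counters $a_1,a_2\in\Nat$ and finitely many
labels, one of which, $\ell_0$, is initial. Each label carries one instruction
of the following forms, where $j\in\{1,2\}$:
\begin{enumerate}
\item increment $a_j$ and go to $\ell'$;
\item if $a_j=0$ then go to $\ell'$, else decrement $a_j$ and go to $\ell''$;
\item \emph{tick} and go to $\ell'$;
\item halt.
\end{enumerate}
A tick does not affect the counters. We use three standard facts, which follow
from the simulation of Turing machines in~\cite{Min67}.
\begin{itemize}
\item[(F1)] For machines without ticks, halting from $(\ell_0,0,0)$ is
$\Sigma^0_1$-complete.
\item[(F2)] There is a machine without ticks for which the set of all $a$ such
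that it halts from $(\ell_0,a,0)$ is undecidable.
\item[(F3)] For machines without halt instructions, it is $\Sigma^0_2$-complete
to decide if the computation from $(\ell_0,0,0)$ ticks only finitely often.
\end{itemize}
For (F3), recall that finiteness of a recursively enumerable set is
$\Sigma^0_2$-complete~\cite{Soa87}, and let the machine tick whenever a new
element is enumerated.

\section{A Robust Simulation of Minsky Machines}\label{sec:minsky}

For a machine $\calM$ we construct two arenas of dimension three, $\calG_\calM$
and $\calG^\circ_\calM$. They differ only in what happens after Adam has run the
counter down: the first arena then stays in a sink, and the second one starts
the simulation again.

\subsection{The arenas}

\paragraph{Construction informally.}
A pair $(U_1,U_2)\in\Nat^2$ is ideally represented by the vector
\[
\langle U_1,U_2\rangle=(U_1{+}U_2;\ U_1,U_2,0).
\]
It \emph{encodes} the counter values $(a_1,a_2)$ if $U_2=2^{a_1}3^{a_2}U_1$. We
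put $p_1=2$ and $p_2=3$. An increment of $a_j$ multiplies $U_2$ by $p_j$, and a
decrement multiplies $U_1$ by $p_j$. There is no division, so an honest Eve
never needs to round. The \emph{slack} of a configuration is
\[
s=y_1+y_2+y_3-x .
\]
It is zero for the ideal vectors, and the multiplications do not change it.

\paragraph{Construction formally.}
A state with a \emph{loop} $(z\,|\,v)$ and an \emph{exit} $q$ has two rules: a
self-loop labelled $z\,|\,v$, and a rule labelled $0\,|\,0$ that leads to $q$.
A state with a \emph{choice} among several states has a rule labelled
$0\,|\,0$ to each of them. Figure~\ref{fig:gadgets} defines the auxiliary
states. We call the states $T(m,i,k)$ \emph{tests}, and the states $C_P$
\emph{checks}. The \emph{value} of the test $T(m,i,k)$ at $(x;y)$ is
$m\,y_i+y_k-x$. We need five tests:
\begin{align*}
&E_1=T(1,2,3),\quad E_2=T(1,1,3),\quad E_3=T(1,1,2),
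 &&\text{where $E_i$ has the value } s-y_i;\\
&B_1=T(2,1,3),\quad B_2=T(2,2,3),
 &&\text{where $B_i$ has the value } 2y_i+y_3-x.
\end{align*}
At $\langle U_1,U_2\rangle$, the values of $B_1$ and $B_2$ are $U_1-U_2$ and
$U_2-U_1$, respectively.

\begin{figure}[t]
\centering
\begin{tabular}{lll}
\toprule
State & Owner & Rules\\
\midrule
$\start$ & Adam & loop $(2\,|\,e_1+e_2)$, exit $\ell_0$\\
\midrule
$T(m,i,k)$ & Eve & loop $(0\,|\,m e_k-e_i)$, exit $D_k$\\
$D_k$ \ ($k=2,3$) & Adam & loop $(-1\,|\,{-e_k})$, exit $\sink$ in
 $\calG_\calM$, exit $R_k$ in $\calG^\circ_\calM$\\
\midrule
$\Mult(i,p,q)$ & Eve & loop $(p-1\,|\,p\,e_3-e_i)$, exit $\mu_1$\\
\quad$\mu_1$ & Adam & choice between $E_i$ and $\mu_2$\\
\quad$\mu_2$ & Eve & loop $(0\,|\,e_i-e_3)$, exit $\mu_3$\\
\quad$\mu_3$ & Adam & choice between $E_3$ and $q$\\
\midrule
$C_P$ & Adam & choice between $B_2$ and $C'_P$\\
$C'_P$ & Eve & choice among $B_1$ and $\Mult(1,p,C_P)$, $p\in P$\\
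\midrule
$\sink$ & Adam & a self-loop labelled $0\,|\,0$ \ (only in $\calG_\calM$)\\
$R_2$ & Eve & loop $(0\,|\,e_3-e_2)$, exit $R_3$ \ (only in $\calG^\circ_\calM$)\\
$R_3$ & Eve & loop $(1\,|\,e_1+e_2-e_3)$, exit $\start$ \ (only in $\calG^\circ_\calM$)\\
\bottomrule
\end{tabular}
\caption{The auxiliary states. In $\Mult(i,p,q)$ we have $i\in\{1,2\}$,
$p\in\{2,3\}$, and $q$ is a state; each such gadget has its own states
$\mu_1,\mu_2,\mu_3$. The set $P$ is $\{2\}$, $\{3\}$, or $\{2,3\}$.}
\label{fig:gadgets}
\end{figure}

Each label $\ell$ of $\calM$ is also a state. Its rules depend on the form of
its instruction.
\begin{enumerate}
\item (Increment.) Adam owns $\ell$, and his only choice is
$\Mult(2,p_j,\ell')$.
\item (Zero test.) Eve owns $\ell$. She \emph{claims zero} by choosing $\ell^0$,
or she \emph{claims nonzero} by choosing $\Mult(1,p_j,\ell^+)$. The new states
$\ell^0$ and $\ell^+$ are Adam's. In $\ell^0$ he chooses between $\ell'$ and
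$C_{\{p_{3-j}\}}$. In $\ell^+$ he chooses between $\ell''$ and $C_{\{2,3\}}$.
\item (Tick.) Adam owns $\ell$. There are two rules labelled $0\,|\,{-e_1}$,
leading to $\ell'$ and to $E_3$.
\item (Halt.) Adam owns $\ell$, and his only choice is $D_3$.
\end{enumerate}
Outside the tests and the states $D_k$, $R_k$, only ticks change the slack; each
tick decreases it by one. Eve's rules never decrease the counter. In any play of
$\calG_\calM$ the counter is first nondecreasing and then nonincreasing.

\begin{rem}\label{rem:unary}
All updates can be restricted to $\{-1,0,1\}$. A rule with a larger update does
not decrease the counter, and it decreases at most one energy, by one. We split
it into at most three rules through new Adam's states, performing the decrease
first. This preserves the winners in both games, since the intermediate energies
are at least the minimum of those before and after the rule, and time is
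stretched by a bounded factor.
\end{rem}

\subsection{Eve's honest strategy}

\begin{lem}\label{lem:honest}
Suppose that the computation of $\calM$ from $(\ell,a_1,a_2)$ does not halt and
contains at most $K$ ticks. Let $(U_1,U_2)$ encode $(a_1,a_2)$, let
$c\ge Ke_1$, and let $(x;y)=\langle U_1,U_2\rangle+(0;c)$. From $\ell(x;y)$, Eve
can keep the energies nonnegative until some state $D_k$ is entered, and can
ensure that $y\ge x\,e_k$ holds at that moment. In particular,
$(x;y)\in\Win_\ell$ in $\calG_\calM$.
\end{lem}

\begin{proof}
Eve sets the vector $c$ aside as a reserve, and pays the ticks from it. The
reserve stays nonnegative, so we disregard it and describe only the rest of her
energy. She follows the computation of $\calM$ and makes true claims.

Consider $\Mult(i,p,q)$ entered at $\langle U_1,U_2\rangle$, and let $j=3-i$.
Eve takes the first loop $U_i$ times. Now $y_i=0$, $y_j=U_j$, $y_3=pU_i$, and
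$x=pU_i+U_j$, so $E_i$ has the value $0$. If Adam continues, she takes the
second loop $pU_i$ times. This yields the ideal vector of the pair in which
$U_i$ is replaced with $pU_i$, and $E_3$ has the value $0$ there. Thus each
label is reached at the ideal vector of a pair that encodes the current counter
values. In particular, $E_3$ also has the value $0$ after a tick. No halt
instruction is reached.

Suppose that Adam enters a check $C_P$. The claim was true, so the current pair
satisfies $U_2=rU_1$, where $r=2^{a_1}3^{a_2}$ is a (possibly empty) product of
elements of $P$. Eve multiplies $U_1$ by these factors one by one, and then
chooses $B_1$. We have $U_2\ge U_1$ at each visit to $C_P$, and $U_2=U_1$ at the
end. Hence $B_2$ and $B_1$ are entered only with nonnegative values.

So any test $T(m,i,k)$ is entered with $y\ge0$ and $m\,y_i+y_k\ge x$. Eve takes
its loop $y_i$ times, and enters $D_k$ with $y\ge x\,e_k$. The loop of $D_k$
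preserves this inequality, so the energies stay nonnegative there, and in
$\sink$ as well.
\end{proof}

\subsection{Adam's strategy}

For a real $\theta\ge0$, a \emph{$\theta$-deficit} is a configuration in which
$y_i<-\theta$ for some $i$. Thus Adam's goal in the energy game is a
$0$-deficit. The \emph{error} of $(x;y)$ with respect to $(U_1,U_2)$ is
$\|(x;y)-\langle U_1,U_2\rangle\|$. The next three lemmas apply to both arenas.
The constants hidden in $O(\cdot)$ are absolute.

\begin{lem}[Tests]\label{lem:test}
If a test is entered at $(x;y)$ with a value less than $-3\theta$, then Adam can
force a $\theta$-deficit within $O(\|(x;y)\|+\theta+1)$ moves.
\end{lem}

\begin{proof}
The loop of $T(m,i,k)$ preserves both $x$ and the value, and it decreases $y_i$.
Unless a $\theta$-deficit occurs, Eve thus exits after at most $y_i+\theta$
iterations, with some vector $y'$ such that $y'_i\ge-\theta$. Then
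\[
y'_k-x<-3\theta-m\,y'_i\le-\theta ,
\]
since $m\le2$. Adam now takes the loop of $D_k$ exactly $x$ times.
\end{proof}

\begin{lem}[Multiplication]\label{lem:mult}
Let $\Delta\ge\max\{\theta,1\}$, and let $\Mult(i,p,q)$ be entered with an error
at most $\Delta$ with respect to $(U_1,U_2)$. Within $O(U_1+U_2+\Delta)$ moves,
Adam can force one of the following:
\begin{enumerate}
\item[a)] a $\theta$-deficit;
\item[b)] the gadget is left towards $q$, with an error at most $30\Delta$ with
respect to the pair in which $U_i$ is replaced with $pU_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j=3-i$. The slack $s$ is constant in the gadget, and $|s|\le4\Delta$. In
$\mu_1$ and in $\mu_3$, Adam chooses the test iff its value is less than
$-3\theta$; he then continues by Lemma~\ref{lem:test}. Each of the two loops
decreases an energy of size $O(U_1+U_2+\Delta)$, which gives the bound on the
number of moves. It remains to consider a play with no $\theta$-deficit in which
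Adam chooses no test.

Let $h$ be the number of iterations of the first loop. In $\mu_1$ we have
$-\theta\le y_i\le s+3\theta$, and thus $|y_i|\le7\Delta$. Initially $y_i$
differed from $U_i$ by at most $\Delta$, so $|h-U_i|\le8\Delta$. The counter has
grown by $(p-1)h$, and $p\le3$. Hence from now on
\[
|x-(pU_i+U_j)|\le\Delta+2\cdot8\Delta=17\Delta .
\]
In $\mu_3$ we similarly have $-\theta\le y_3\le s+3\theta$, and thus
$|y_3|\le7\Delta$. The energy $y_j$ has not changed, so $|y_j-U_j|\le\Delta$.
Finally, $y_i=s+x-y_j-y_3$ gives
$|y_i-pU_i|\le(4+17+1+7)\Delta\le30\Delta$.
\end{proof}

We come to the main lemma. Its point is that $\varepsilon$ and $C$ do not depend
on the scale $n$.

\begin{lem}[Robustness]\label{lem:robust}
For each machine configuration $(\ell,a_1,a_2)$ and each $k\in\Nat$ there are
$\varepsilon>0$ and $C\in\Nat$ with the following property. Let
$n\ge1/\varepsilon$ be an integer, let $0\le\theta\le\varepsilon n$, and let
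$(x;y)$ have an error at most $\varepsilon n$ with respect to
$(n,\,2^{a_1}3^{a_2}n)$. Then the following holds for the game from $\ell(x;y)$.
\begin{enumerate}
\item[a)] If the computation from $(\ell,a_1,a_2)$ reaches a halt instruction
after at most $k$ steps, then Adam can force a $\theta$-deficit within $Cn$
moves.
\item[b)] Otherwise, Adam can force that a $\theta$-deficit occurs, or that the
play passes through the first $k+1$ labels of the computation, in their order,
without entering a test or a check.
\end{enumerate}
\end{lem}

\begin{proof}
We put
\[
V=3^k\,2^{a_1}3^{a_2},\qquad J=\lceil\log_2V\rceil,\qquad
\varepsilon=\tfrac18\cdot30^{-(k+J)} .
\]
Adam maintains a pair $(U_1,U_2)$, initially $(n,\,2^{a_1}3^{a_2}n)$. He plays
in each multiplication gadget by Lemma~\ref{lem:mult}, and updates the pair
accordingly. Both $U_1$ and $U_2$ are always positive multiples of $n$. He also
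maintains a bound $\Delta$ on the error, initially $\varepsilon n$, which is at
least $\max\{\theta,1\}$. He multiplies $\Delta$ by $30$ after each
multiplication and each tick.

We will see that a play contains at most $k$ simulated instructions, followed by
at most $J$ multiplications in a check. Therefore, throughout,
\begin{equation}\label{eq:small}
\theta\le\Delta\le n/8\qquad\text{and}\qquad U_2\le Vn .
\end{equation}

After a tick, and after a true claim of Eve, Adam continues with the next label.
While all claims are true, the play thus follows the computation, and the pair
encodes the current counter values. If a halt instruction is reached, Adam moves
to $D_3$ and runs the counter down to zero. This leaves the third energy at
\[
y_3-x\le-(U_1+U_2)+2\Delta\le-2n+n/4<-\theta .
\]

Suppose now that Eve makes a false claim about $a_j$ in one of the first $k$
steps. Adam then enters the available check $C_P$. We observe that
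\begin{equation}\label{eq:notproduct}
U_2/U_1\ \text{ is not a (possibly empty) product of elements of }P .
\end{equation}
Indeed, if she falsely claimed zero, then $U_2/U_1$ is an integer divisible by
$p_j$, whereas $P=\{p_{3-j}\}$. If she falsely claimed nonzero, then $U_1$ has
just been multiplied by $p_j$, and $U_2/U_1$ is not an integer.

Multiplying $U_1$ by an element of $P$ preserves~(\ref{eq:notproduct}). So at
each visit to $C_P$ we have $U_1\ne U_2$, and hence $|U_1-U_2|\ge n$. If
$U_1>U_2$, Adam chooses $B_2$. If $U_1<U_2$, he chooses $C'_P$, where Eve either
chooses $B_1$ or multiplies $U_1$. By~(\ref{eq:small}), in both cases the test
is entered with a value at most
\[
-n+4\Delta\le-n/2<-3\theta ,
\]
and Lemma~\ref{lem:test} yields a $\theta$-deficit. Each multiplication in the
check at least doubles $U_1$, and it starts with $n\le U_1<U_2\le Vn$. Hence
there are at most $J$ of them, as announced.

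All the pairs satisfy $U_1,U_2\le3Vn$. The play thus consists of at most
$k+J+1$ phases, each with $O(Vn)$ moves, which gives the constant $C$.
\end{proof}

\section{Undecidability of Energy and Mean-Payoff Games}\label{sec:undec}

\subsection{The unknown credit problem is $\Sigma^0_2$-complete}

\begin{thm}\label{th:energy}
For each $d\ge3$, the problem $d$-UC is $\Sigma^0_2$-complete. Hardness holds
for arenas with updates in $\{-1,0,1\}$ in which the counter changes its
direction at most once in each play.
\end{thm}

\begin{proof}
Each configuration has finitely many successors. Hence Eve wins the energy game
from a configuration iff, for each $t$, she can keep the energies nonnegative
for $t$ moves. The last condition is decidable for each $t$. So the problem with
a given credit is in $\Pi^0_1$, and $d$-UC is in $\Sigma^0_2$.

For hardness we can assume $d=3$, as further dimensions can be left unused. Let
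$\calM$ be a machine without halt instructions. By (F3) and
Remark~\ref{rem:unary}, it suffices to show that $\calG_\calM,\start$ is a
positive instance iff the computation from $(\ell_0,0,0)$ ticks only finitely
often.

Suppose that it ticks $K$ times, and take the credit $c=Ke_1$. If Adam stays in
$\start$ forever, he loses. If he takes its loop $n$ times, the play enters
$\ell_0$ at $\langle n,n\rangle+(0;c)$. The pair $(n,n)$ encodes $(0,0)$, so Eve
wins by Lemma~\ref{lem:honest}.

Suppose that it ticks infinitely often, and consider any $c\in\Nat^3$. The
initial slack is $s_0=c_1+c_2+c_3$. We choose $k$ so that the first $k$ steps of
the computation contain exactly $s_0$ ticks and the next step is a tick as well.
Let $\varepsilon$ be given by Lemma~\ref{lem:robust} for $(\ell_0,0,0)$ and $k$.
Adam takes the loop of $\start$ exactly $n$ times, where
$\varepsilon n\ge\max\{1,\|c\|\}$. He then plays by Lemma~\ref{lem:robust}(b)
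with $\theta=0$. Unless he has already won, the play arrives at the next tick
instruction with slack $0$. Adam moves to $E_3$, which makes the slack $-1$.
Either $y_3<0$, or $E_3$ has the value $-1-y_3<0$ and Adam wins by
Lemma~\ref{lem:test}.
\end{proof}

In the belt theorem all constants are polynomial. In dimension three, the credit
that Eve needs can be extremely large.

\begin{cor}
No function that is computable with an oracle for the halting problem bounds the
least norm of a sufficient credit, in positive instances of $3$-UC, in terms of
the size of the instance.
\end{cor}

\begin{proof}
A larger credit cannot harm Eve. Such a bound would thus allow us to decide
$3$-UC with the oracle, by solving one instance of the $\Pi^0_1$ problem with a
given credit. This contradicts $\Sigma^0_2$-hardness.
\end{proof}

\subsection{Mean-payoff games are undecidable}

\begin{thm}\label{th:mp}
For each $d\ge3$, the problem $d$-MP is undecidable. More precisely, for a
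machine $\calM$ without ticks and for the games from $\start(0;0)$ in
$\calG^\circ_\calM$ we have:
\begin{enumerate}
\item[a)] if $\calM$ does not halt from $(\ell_0,0,0)$, then Eve wins the energy
game, and hence the mean-payoff game;
\item[b)] if it halts, then Adam wins the mean-payoff game.
\end{enumerate}
\end{thm}

\begin{proof}
By (F1), it suffices to prove (a) and (b).

a) Eve ensures that each visit to $\start$ has the form
$\langle U,U\rangle+(0;c)$ with $U\in\Nat$ and $c\ge0$. This holds initially, and
the loop of $\start$ preserves it. From $\ell_0$ she plays by
Lemma~\ref{lem:honest}. If $D_k$ is entered, then $y\ge x\,e_k$ holds at that
moment, and it still holds when Adam exits to $R_k$. Let $U$ be the counter
value at this exit. If $k=2$, Eve takes the loop of $R_2$ exactly $U$ times. So
in both cases $R_3$ is entered with $y\ge Ue_3$. She takes its loop $U$ times,
after which the counter value is $2U$ and $y\ge(U,U,0)$. This is the required
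form, and the energies have never been negative.

b) Let $\calM$ halt after $k$ steps, and let $\varepsilon$ and $C$ be given by
Lemma~\ref{lem:robust} for $(\ell_0,0,0)$ and $k$. Adam plays in rounds. Suppose
that a round begins in $\start(x;y)$, after $t$ moves. He chooses an integer
$n\ge t$ with $\varepsilon n\ge\max\{1,\|(x;y)\|\}$, takes the loop $n$ times,
and exits. The error with respect to $(n,n)$ is now at most $\varepsilon n$. By
Lemma~\ref{lem:robust}(a), he forces an $\varepsilon n$-deficit at some time
$t'\le t+n+1+Cn\le(C+3)n$. Hence
\begin{equation}\label{eq:dip}
y_i(t')/t'<-\varepsilon/(C+3)\qquad\text{for some }i .
\end{equation}

To finish the round, Adam enters a test or a check whenever he can, and he exits
$D_k$ immediately. By inspection of the rules, the play then returns to $\start$
unless Eve stays in one of her loops forever. Each of her loops decreases some
energy in every move, so in that case she loses. Otherwise there are infinitely
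many rounds, and some fixed $i$ satisfies~(\ref{eq:dip}) for infinitely many
$t'$. Eve loses again.
\end{proof}

\section{Energy Game Reduces to Simulation Game}\label{sec:sim}

The translation in this section is of the kind used in~\cite{AAHMKT14}. Eve's
choices are expressed by a one-sided form of the technique of Defender's
forcing~\cite{JS08}, which is also applied in~\cite{JOS23}. We give the short
proof because we need the correspondence for all counter values and energies.

\begin{prop}\label{prop:sim}
Let $\calG=(Q,Q_\exists,\delta)$ be an arena of dimension $d$ in which Eve's
rules do not decrease the counter. We can construct a deterministic OCN $\calN$
and a $d$-VASS $\calV$, both having $Q$ among their states, such that for all
$p\in Q$, $x\in\Nat$, $y\in\Nat^d$:
\[
(x;y)\in\Win_p\iff p(x)\simul p(y),
\]
where $p(x)$ is a configuration of $\calN$ and $p(y)$ is a configuration of
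$\calV$.
\end{prop}

\begin{proof}
The actions are the rules of $\calG$ and one further action $a$. The net $\calN$
has an additional state $\hat p$ for each $p\in Q_\exists$. The system $\calV$
has an additional state $[\tau]$ for each Eve's rule $\tau$, and a state $\top$
with a loop of effect zero for each action. Each rule
$\tau=(p\gt{z\,|\,v}q)$ of $\calG$ contributes as follows.
\begin{itemize}
\item If $p$ is Adam's, then $\calN$ has $p\gt{\tau,z}q$, and $\calV$ has
$p\gt{\tau,v}q$.
\item If $p$ is Eve's, then $\calN$ has $p\gt{a,0}\hat p$ and
$\hat p\gt{\tau,z}q$. In $\calV$ we have $p\gt{a,v}[\tau]$ and
$[\tau]\gt{\tau,0}q$, as well as $[\tau]\gt{\tau',0}\top$ for all rules
$\tau'\neq\tau$.
\end{itemize}
The net $\calN$ is clearly deterministic.

For ``$\Rightarrow$'', consider the relation that consists of the following
pairs:
\begin{itemize}
\item $(p(x),p(y))$, where $(x;y)\in\Win_p$;
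\item $(\hat p(x),[\tau](y))$, where $\tau=(p\gt{z\,|\,v}q)$ is Eve's rule and
$(x{+}z;y)\in\Win_q$;
\item all pairs whose second component has the state $\top$.
\end{itemize}
From a configuration that is winning for Eve, all Adam's moves and at least one
Eve's move lead to winning configurations, and these have nonnegative energies.
Hence the relation is a simulation.

For ``$\Leftarrow$'', we show that Eve can maintain the condition
$p(x)\simul p(y)$, which includes $y\ge0$. Adam's move by a rule $\tau$
corresponds to a $\tau$-transition of $\calN$. In $\calV$ it can be matched only
by the copy of $\tau$, so the condition is preserved. If $p$ is Eve's, then the
transition $p(x)\gt{a}\hat p(x)$ is matched by some
$p(y)\gt{a}[\tau](y{+}v)$, where $\tau=(p\gt{z\,|\,v}q)$ and
$\hat p(x)\simul[\tau](y{+}v)$. As $z\ge0$, the transition
$\hat p(x)\gt{\tau}q(x{+}z)$ is available, and its only match yields
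$q(x{+}z)\simul q(y{+}v)$. So Eve can choose $\tau$.
\end{proof}

\begin{thm}\label{th:sim}
The following problem is $\Sigma^0_2$-complete. Given a state $p$ of a
deterministic OCN and a state $q$ of a $3$-VASS, is there $c\in\Nat^3$ such that
$p(0)\simul q(c)$?
\end{thm}

\begin{proof}
The systems are finitely branching, so the condition $p(0)\simul q(c)$ is in
$\Pi^0_1$. Hardness follows by applying Proposition~\ref{prop:sim} to the arenas
$\calG_\calM$ from the proof of Theorem~\ref{th:energy}.
\end{proof}

\section{Structure of Simulation Preorder in Dimension Three}\label{sec:shape}

We define the \emph{asymptotic cone} of a set $S\subseteq\Real^k$ as
\[
\Cone(S)=\Big\{\,u\in\Real^k\ \Big|\
\lim_{t\to\infty}\mathrm{dist}(tu,S)/t=0\,\Big\}.
\]
We say that $S$ and $S'$ are \emph{sublinearly close} if each point $u$ of
either set is within distance $o(\|u\|)$ of the other set, as
$\|u\|\to\infty$. Nonempty sets that are sublinearly close have the same
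asymptotic cone.

For states $p,q$ of two OCNs, the belt theorem entails that the asymptotic cone
of $\{(m,n)\mid p(m)\simul q(n)\}$ is empty, or a sector bounded by rational
rays. A weak generalization would say that in higher dimensions the preorder is
sublinearly close to a finite union of polyhedra. We show that this is false,
even when we allow semialgebraic sets with arbitrary real coefficients.

\begin{thm}\label{th:nobelt}
There are a deterministic OCN with a state $p$ and a $3$-VASS with a state $q$
such that the set $S=\{(x;y)\in\Nat^4\mid p(x)\simul q(y)\}$ has the following
properties.
\begin{enumerate}
\item The set $\Cone(S)\cap\Nat^4$ is undecidable.
\item The set $\Cone(S)$ is not semialgebraic, and $S$ is not sublinearly close
to any semialgebraic set.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\calM$ be the machine from (F2). By Proposition~\ref{prop:sim}, we can take
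$S=\Win_{\ell_0}$ in $\calG_\calM$. For $a\in\Nat$ we put
$u_a=\langle1,2^a\rangle$.

If $\calM$ does not halt from $(\ell_0,a,0)$, then $nu_a\in S$ for all
$n\in\Nat$, by Lemma~\ref{lem:honest}. Hence $u_a\in\Cone(S)$. If it halts, then
Lemma~\ref{lem:robust}(a) with $\theta=0$ gives $\varepsilon>0$ such that, for
all large integers $n$, no point of $S$ lies within distance $\varepsilon n$ of
$nu_a$. Hence $u_a\notin\Cone(S)$. So the set $\{a\mid u_a\in\Cone(S)\}$ is
undecidable, which proves the first claim.

All the points $u_a$ lie on the line $\{(1{+}r;\,1,r,0)\mid r\in\Real\}$. A
semialgebraic set meets this line in finitely many points and intervals, so it
contains finitely many, or all but finitely many, of the points $u_a$. Hence
$\Cone(S)$ is not semialgebraic. Finally, the asymptotic cone of a semialgebraic
set is first-order definable over the reals, and is therefore semialgebraic by
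the Tarski--Seidenberg theorem. This gives the last claim.
\end{proof}

\section{Additional Remarks}\label{sec:remarks}

The unknown credit problem is decidable in dimension one~\cite{AAHMKT14} and
undecidable from dimension three onwards. We have not settled dimension two,
either for energy games or for mean-payoff games, and we do not know whether
Theorem~\ref{th:nobelt} holds for $2$-VASS. Our construction uses two energies
for the ratio and a third one for the multiplications, and we see no way to
spare any of them. A belt-like theorem for an OCN and a $2$-VASS is thus not
excluded, although the exact preorder between them is
undecidable~\cite{AAHMKT14}.

The arenas $\calG_\calM$ make very limited use of the counter. It records how
much energy Eve has been given, and Adam can spend it once, to ask for this
energy back. On finite graphs, deciding whether some credit suffices is in
coNP~\cite{CDHR10}. Adding this single record moves the problem to the second
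level of the arithmetical hierarchy.

\end{document}
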